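\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ind}{ind}

\title[Framed strata via spheres and tori]{Framed strata of meromorphic differentials via spheres and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A meromorphic differential is framed by naming its zeroes and poles and marking a horizontal separatrix at each of them. Boissy classified the connected components of the strata of framed differentials.

We give a short proof of his classification, in genus zero and above every nonhyperelliptic component in positive genus. On spheres and tori, the monodromy of the separatrices is read from a product formula. In higher genus we use a connected sum in which one torus carries all the zeroes and another carries all the poles.
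\end{abstract}

\maketitle

\section{Introduction}

A meromorphic one-form on a compact Riemann surface defines a flat metric, with cone points at the zeroes and ends of infinite area at the poles. Such surfaces arise as pieces of degenerating compact translation surfaces. To glue the pieces back together, one has to say which horizontal directions are matched at the singularities.

This leads to \emph{framed} surfaces: the singularities are named, and a horizontal separatrix is marked at each one that is not a simple pole. Let $\cH$ be a stratum of meromorphic differentials, always assumed to have a pole. We write $\cH^{hor}$ for the moduli space of framed surfaces above $\cH$, and $\cH^{hor}_\cC$ for the part above a connected component $\cC$ of $\cH$.

The components of $\cH$ were found by Boissy \cite{Bo15}, following the work of Kontsevich and Zorich \cite{KZ} on holomorphic differentials. Boissy treated framed holomorphic differentials in \cite{Bo13}, and proved the next two theorems in \cite{Bo20}. Our purpose is to give a simpler proof of both.

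\begin{theorem}\label{thm:g}
Let $\cC$ be a nonhyperelliptic component of a stratum of meromorphic differentials of genus $g\geq 1$. The space $\cH^{hor}_\cC$ has exactly two components, distinguished by the invariant $Sp$ of Section~\ref{sec:Sp}, in each of the following cases:
\begin{itemize}
\item no pole is simple, and some singularity has odd degree;
\item there are exactly two poles, both simple, and some zero has odd degree.
\end{itemize}
In all other cases $\cH^{hor}_\cC$ is connected.
\end{theorem}

On the sphere there are further invariants, one for each pair of singularities.

\begin{theorem}\label{thm:0}
Let $\cH=\cH(n_1,\dots,n_r)$ be a stratum of genus zero. Put
\[
N_{ij}=\gcd\bigl(\{n_i+1,n_j+1\}\cup\{n_k\}_{k\neq i,j}\bigr),\qquad N=\prod_{i<j}N_{ij}.
\]
If there is a simple pole, then $\cH^{hor}$ is connected. If there is none, then $\cH^{hor}$ has
\begin{itemize}
\item $N$ components, distinguished by the invariant $\Phi$ of Section~\ref{sec:zero}, when at most two of the $n_i$ are odd;
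\item $2N$ components, distinguished by $(\Phi,Sp)$, otherwise.
\end{itemize}
\end{theorem}

The difficulty is to find enough loops in $\cC$ that move the marked separatrices. In \cite{Bo20} a loop is built for each singularity and each pair of singularities, by a surgery at a zero or at a pole. This requires surfaces with a vanishing residue in a prescribed component, a nonlocal surgery that rotates a hole, and a case analysis of the strata where the surgeries fail \cite[Sections 2.5, 4.3 and 4.5]{Bo20}.

We need none of these three steps. On a sphere or a torus the differential is an explicit product, and the loops come from moving one singularity around another, with no distinction between zeroes and poles. In higher genus, $\cC$ contains a connected sum $T_-\#M\#T_+$, where the torus $T_-$ carries all the poles and the torus $T_+$ all the zeroes, and it inherits the loops of both tori. One more connected sum, based on a sphere, links the zeroes to the poles. We only glue along a pole that is the unique pole of its surface, so its residue vanishes automatically.

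As in \cite{Bo20}, we take as known the classification of unframed components \cite{Bo15} and Johnson's quadratic form \cite{Jo}. We use no result of \cite{Bo20}, but we borrow from it the reduction to a finite abelian group, the form of the relations in this group, the connected sum, and the invariants. Our treatment of $Sp$ follows the idea of \cite{Bo13} of joining odd singularities in pairs; see \cite{RW,CS} for its interpretation as a generalized Arf invariant. The description of genus one components by elliptic functions goes back to \cite{Bo15,CG}. Genus one also plays a part in the classification of strata of $k$-differentials by Apisa and Aygun \cite{AA}, who determine there the cokernel of a prong-matching homomorphism attached to a pair of singularities.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the two results that we quote.
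\item Section~\ref{sec:framed} introduces the group that counts framed components.
\item Section~\ref{sec:moves} shows that relations in this group pass to connected sums, and finds relations for spheres and tori.
\item Sections~\ref{sec:positive} and~\ref{sec:zero} define the invariants and prove Theorems~\ref{thm:g} and~\ref{thm:0}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Separatrices and indices}
Let $S=(X,\omega)\in\cH(n_1,\dots,n_r)$. Its singularities $P_1,\dots,P_r$ have degrees $\deg(P_i)=n_i\neq 0$, negative for poles. We call a singularity even or odd according to its degree. Let $n_+$ be the total order of the zeroes and $n_-$ that of the poles, so that $n_+-n_-=2g-2$ and $n_-\geq 2$.

Near a singularity $P$ of degree $n\neq -1$, write $\omega=(c+O(z))z^n\,dz$. We call $c$ the \emph{leading coefficient}. A tangent ray at $P$ is given by a complex number $v$ of modulus one. The \emph{horizontal separatrices} at $P$ are the $|n+1|$ rays with
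\begin{equation}\label{eq:ray}
c\,v^{n+1}>0 .
\end{equation}
They are the directions in which rightward horizontal geodesics leave $P$. To \emph{turn} a ray by the flat angle $\varphi$ is to multiply $v$ by $e^{\imath\varphi/(n+1)}$.

The \emph{index} $\ind(\gamma)$ of a smooth closed curve avoiding the singularities is the change of $\arg\omega(\gamma')$ along $\gamma$, divided by $2\pi$. It is the winding number of $\gamma$ relative to the horizontal vector field $1/\omega$.

\begin{theorem}[Johnson \cite{Jo}; see also {\cite[Section 3]{KZ}}]\label{thm:johnson}
Consider a vector field on a closed oriented surface, whose singular points are isolated and of even index. Let $\alpha_i,\beta_i$ be simple closed curves that avoid these points and represent a symplectic basis of homology. Then
\[
\sum_i(\ind(\alpha_i)+1)(\ind(\beta_i)+1)\bmod 2,
\]
where $\ind$ is the winding number relative to the field, does not depend on the curves.
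\end{theorem}

\subsection{Connected components of strata}
A stratum is of \emph{even type} if its zeroes are even, and its poles are either all even or a pair of simple poles. In the first case, the \emph{spin parity} of a surface is the above sum for the field $1/\omega$. In the second case, one first truncates the two half-infinite cylinders and glues them together by a translation.

In genus one, the \emph{rotation number} is $\gcd(\ind(\alpha_1),\ind(\beta_1),n_1,\dots,n_r)$.

A surface is \emph{hyperelliptic} if it has an involution $\iota$ with $\iota^*\omega=-\omega$ and $X/\iota$ a sphere. A component is hyperelliptic if all its surfaces are.

\begin{theorem}[{Boissy \cite[Sections 1 and 5]{Bo15}}]\label{thm:classif}
Every stratum with $n_-\geq 2$ and $n_+-n_-=2g-2$, $g\geq 0$, is nonempty.
\begin{enumerate}
\item In genus one, the components of a stratum are distinguished by the rotation number.
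\item In genus $g\geq 2$, a stratum has exactly one nonhyperelliptic component, unless it is of even type and $n_+>4$. In that case it has two, distinguished by the spin parity. If it has a hyperelliptic component, then it has either one zero, of even degree, or two zeroes of equal degree.
\end{enumerate}
\end{theorem}

For $g\geq 2$ we have $n_+\geq 4$, with equality exactly when $g=n_-=2$.

\section{Moduli spaces of framed differentials}\label{sec:framed}

Let $\cH^{sing}$ be the stratum with named singularities. Let $\delta_P$ act on $\cH^{hor}$ by turning the marked separatrix at $P$ by $2\pi$, with $\delta_P=0$ for a simple pole. These operations define an action of the finite abelian group
\[
Hor=\prod_{n_i\neq -1}\Z/(n_i+1)\Z,
\]
with quotient $\cH^{sing}$. So $Hor$ permutes transitively the components of $\cH^{hor}$ above a given component $\cD$ of $\cH^{sing}$, and they all have the same stabilizer $Mon$. Their number is the order of
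\[
G(\cD)=Hor/Mon.
\]
We write $e_P$ for the class of $\delta_P$ in $G(\cD)$, and $e_i=e_{P_i}$.

Call $\cD$ \emph{symmetric} if it is preserved by every exchange of the names of two singularities of equal degree. In that case $\cD$ is the whole preimage of a component $\cC$ of $\cH$, and $\cH^{hor}_\cC$ has $|G(\cD)|$ components.

\begin{lemma}\label{lem:wind}
Consider a loop of surfaces in $\cD$, together with a loop of local coordinates at each singularity. If the leading coefficient at $P$ winds $x_P$ times around $0$, then $\sum_P x_Pe_P=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ray}, a separatrix at $P$ followed along the loop comes back turned by $-2\pi x_P$.
\end{proof}

In every $G(\cD)$ we have
\begin{equation}\label{eq:basic}
\deg(P)\,e_P=-e_P,\qquad \sum_P e_P=0 .
\end{equation}
The first relation already holds in $Hor$. The second comes from the loop $(X,e^{\imath\varphi}\omega)$, $0\leq\varphi\leq 2\pi$.

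\section{Elementary moves}\label{sec:moves}

\subsection{Connected sums}
Let $S$ be a framed surface with a zero $A$ of degree $a$. Let $S'$ be a framed surface with a \emph{single} pole $B$, of degree $-a-2$. The residue at $B$ is zero, so near each of $A$ and $B$ the differential has a primitive $F$. Setting $z^{a+1}=(a+1)F$, with $F(A)=0$, identifies a neighborhood of $A$ with $\{|z|<\varepsilon\}$ and a punctured neighborhood of $B$ with $\{|z|>R\}$. In both charts the differential is $z^a\,dz$. We choose the roots so that the positive real axis is tangent to the marked separatrix at $A$, and to the marked separatrix turned by $\pi$ at $B$.

For small $t>0$, remove $\{|z|\leq tR\}$ from $S$, and remove $\{|z|\geq\varepsilon/t\}$ and $B$ from $S'$. Multiply the differential of $S'$ by $t^{a+1}$, and identify the two remaining annuli by $z\mapsto tz$. The result is a framed surface $S\#S'$. Its genus is the sum of the two genera, and its singularities are those of $S$ and $S'$ other than $A$ and $B$.

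The choices made, namely the sizes and the additive constant in $F$ near $B$, form a connected set. The construction is also continuous under small deformations of $S$ and $S'$. Hence the framed component of $S\#S'$ depends only on the framed components of $S$ and $S'$.

\begin{lemma}\label{lem:sum}
As $S$ and $S'$ range over the framed surfaces above components $\cD$ and $\cD'$, the sums $S\#S'$ lie above a single component $\cD\#\cD'$. Moreover:
\begin{enumerate}
\item There are homomorphisms from $G(\cD)$ and $G(\cD')$ to $G(\cD\#\cD')$ that send $e_P$ to $e_P$ for $P\neq A,B$. The first sends $e_A$ to the sum of the $e_P$ over the zeroes $P$ of $S'$.
\item An exchange of two names other than $A,B$ that preserves $\cD$, or $\cD'$, also preserves $\cD\#\cD'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the group generated by the $\delta_P$ for the singularities $P\neq A$ of $S$. By \eqref{eq:basic} it maps onto $G(\cD)$, so it is transitive on the framed components above $\cD$. Its action commutes with the connected sum. The same holds for $S'$ and $B$. Therefore all the sums lie above one component, and (2) follows.

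An element of $K$ that fixes the framed component of $S$ also fixes that of $S\#S'$. This gives the first homomorphism, and the second is obtained in the same way. The image of $e_A$ is found by comparing the relations $\sum_Pe_P=0$ for $S$ and for $S\#S'$.
\end{proof}

\subsection{Moves on a sphere}
For $i\neq j$ we put $\tau_{ij}=n_je_i+n_ie_j$.

\begin{proposition}\label{prop:sphere}
In genus zero, $\cH^{sing}$ is connected, and $\tau_{ij}=0$ in $G(\cH^{sing})$ for all $i\neq j$.
\end{proposition}

\begin{proof}
Every surface of $\cH^{sing}$ is given by $\lambda\prod_k(z-w_k)^{n_k}dz$, with $\lambda\in\C^*$ and distinct $w_k\in\C$. These parameters form a connected set. The leading coefficient at $w_i$ is $c_i=\lambda\prod_{k\neq i}(w_i-w_k)^{n_k}$. When $w_i$ describes a small circle around $w_j$, the coefficient $c_i$ winds $n_j$ times, $c_j$ winds $n_i$ times, and the others do not wind. Apply Lemma~\ref{lem:wind}.
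\end{proof}

\subsection{Moves on a torus}\label{sec:torus}
In genus one, write $\omega=f\,dz$ with $f$ an elliptic function. An essential simple closed curve has index zero for $dz$, so its index for $\omega$ is the winding number of $f$ along it. Thus the rotation number is the greatest common divisor of the winding numbers of $f$ along all loops avoiding the singularities. Equivalently, it is the largest $d$ such that $f=h^d$ for an elliptic function $h$.

The degree $n_+/d$ of $h$ is at least two. If it equals two, the deck involution of $h$ fixes $f$ and sends $dz$ to $-dz$, so the surface is hyperelliptic. Hence \emph{a nonhyperelliptic component of rotation number $d$ has $n_+>2d$}.

Now fix a stratum of genus one and a common divisor $d\geq 1$ of the $n_k$, with $n_+\geq 2d$. Put $m_k=n_k/d$ and $\Lambda=\Z+\imath\Z$. Let $\theta$ be the odd Jacobi theta function of $\Lambda$. It is entire, vanishes exactly on $\Lambda$, to order one, and satisfies
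\[
\theta(z+1)=-\theta(z),\qquad \theta(z+\imath)=-e^{\pi-2\pi\imath z}\theta(z).
\]
Consider the affine hyperplane
\[
V=\Bigl\{w\in\C^r:\ \sum_k m_kw_k=1\Bigr\},
\]
and the subset $V^\circ$ where $w_i-w_j\notin\Lambda$ for all $i\neq j$. If $r=2$, then $w_1-w_2=\pm d/n_+$ on $V$, so $V^\circ=V$. If $r\geq 3$, no $w_i-w_j$ is constant on $V$, so $V^\circ$ is the complement of a locally finite family of complex hyperplanes. In both cases $V^\circ$ is nonempty and connected.

For $w\in V^\circ$, the function $h_w(z)=\prod_k\theta(z-w_k)^{m_k}$ is $\Lambda$-periodic. The form $\omega_w=h_w^d\,dz$ on $\C/\Lambda$ has a singularity of degree $n_i$ at $w_i$, with leading coefficient
\begin{equation}\label{eq:coeff}
c_i=\theta'(0)^{n_i}\prod_{k\neq i}\theta(w_i-w_k)^{n_k}.
\end{equation}
If $h_w$ is the $q$-th power of an elliptic function, Abel's theorem gives $1/q\in\Lambda$, so $q=1$. Thus $\omega_w$ has rotation number $d$. Let $\cT_d$ be the component of $\cH^{sing}$ containing the $\omega_w$. It is symmetric, since exchanging $w_i$ and $w_j$ preserves $V^\circ$ when $n_i=n_j$.

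\begin{proposition}\label{prop:torus}
Suppose $n_+>2d$. In $G(\cT_d)$ we have $2e_i=0$ for all $i$, and $e_i=e_j$ whenever $n_i$ and $n_j$ are odd.
\end{proposition}

\begin{proof}
By \eqref{eq:basic} and $\sum_k n_k=0$, we have $\sum_{j\neq i}\tau_{ij}=-2n_ie_i=2e_i$. Both assertions therefore follow if all the $\tau_{ij}$ vanish. For $r=2$ we have $\tau_{12}=-n_1e_1-n_2e_2=e_1+e_2=0$.

Let $r\geq 3$, and let $W_{ij}$ be the hyperplane $\{w_i=w_j\}$ of $V$. Call a pair $\{k,l\}\neq\{i,j\}$ a \emph{partner} of $\{i,j\}$ if $w_k-w_l\in\Lambda$ everywhere on $W_{ij}$. Take a small loop around $W_{ij}$, near a generic point. By \eqref{eq:coeff} and Lemma~\ref{lem:wind},
\[
\tau_{ij}+\sum_{\{k,l\}\text{ partner of }\{i,j\}}\tau_{kl}=0 .
\]
So it suffices to show that a partner has no partner of its own.

Let $\{k,l\}$ be a partner of $\{i,j\}$. Since $w_k-w_l$ is constant on $W_{ij}$, there is an identity of linear forms
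\[
\sum_a m_aw_a=u(w_i-w_j)+v(w_k-w_l).
\]
No $m_a$ is zero, so the two pairs cover all the indices, and $m_a=\pm v$ for $a\notin\{i,j\}$. On $W_{ij}$ we get $1/v=w_k-w_l\in\Lambda$. Hence $m_a=\pm1$ for all $a\notin\{i,j\}$.

If $\{k,l\}$ had a partner, then likewise $m_a=\pm1$ for all $a\notin\{k,l\}$. Up to order and sign, $(m_a)$ would be $(1,1,-2)$ or $(1,1,-1,-1)$. This gives $n_+=2d$, a contradiction.
\end{proof}

The next lemma will keep our connected sums out of the hyperelliptic components.

\begin{lemma}\label{lem:asym}
Suppose $n_+>2d$ and there is only one pole. Then some surface of $\cT_d$ has no involution $\iota$ with $\iota^*\omega=-\omega$.
\end{lemma}

\begin{proof}
Let $w_r$ be the pole. Such an involution for $\omega_w$ fixes $w_r$, so it is $z\mapsto 2w_r-z$. It sends $w_1$ to a zero, so $w_1+w_j-2w_r\in\Lambda$ for some $j<r$, possibly $j=1$. Suppose this happens for every $w\in V^\circ$. Countably many hyperplanes of $V$ cannot cover $V^\circ$, so some form $w_1+w_j-2w_r$ is constant on $V$ with value in $\Lambda$. This form is then a multiple of $\sum_k m_kw_k$. Comparing the coefficients of $w_r$ shows that its value is $2d/n_+$, which lies strictly between $0$ and $1$. This is a contradiction.
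\end{proof}

\section{Positive genus}\label{sec:positive}

\subsection{A topological invariant}\label{sec:Sp}
In this subsection the genus is arbitrary. On a framed surface, an \emph{admissible arc} from $P$ to $Q$ is a smooth simple arc that avoids the other singularities, leaves $P$ along its marked separatrix, and reaches $Q$ along its marked separatrix turned by $\pi$. At both ends $\arg\omega(\gamma')$ tends to $0$ modulo $2\pi$, so the index of the arc is defined and is an integer. If we apply $\delta_P$ or $\delta_Q$ and drag the end of the arc along, the index changes by $\pm1$.

Assume that there is no simple pole. Fix an arrangement of the odd singularities in ordered pairs $(P_j^-,P_j^+)$, $1\leq j\leq s$. Choose simple closed curves $\alpha_i,\beta_i$ representing a symplectic basis. Choose admissible arcs $\gamma_j$ from $P_j^-$ to $P_j^+$, disjoint from these curves and from one another. Following \cite{Bo20}, set
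\[
Sp=\sum_{i=1}^g(\ind(\alpha_i)+1)(\ind(\beta_i)+1)+\sum_{j=1}^s\ind(\gamma_j)\bmod 2 .
\]
If the poles are a pair of simple poles, first glue the two truncated cylinders together, and apply this definition to the resulting compact translation surface.

\begin{lemma}\label{lem:Sp}
The number $Sp$ does not depend on the curves and arcs, and it is constant on each component of $\cH^{hor}$. It changes under $\delta_P$ whenever $P$ is odd and is not a simple pole.
\end{lemma}

\begin{proof}
Replace each odd singularity by its circle of rays. The direction of the field $\xi=1/\omega$, measured against the radial direction, extends continuously to this circle. Join the circles of $P_j^-$ and $P_j^+$ by a tube, to obtain a closed oriented surface of genus $g+s$.

In the $j$-th tube draw a segment $\sigma_j$, from the ray where admissible arcs reach $P_j^+$ to the ray where they leave $P_j^-$. Extend $\xi$ along $\sigma_j$ by its tangent field, and then over the rest of the tube with one singular point. The field $\xi$ has index $-n$ at a singularity of degree $n$. So by the Poincar\'e--Hopf formula, the new point has index $-\deg(P_j^-)-\deg(P_j^+)-2$. All singular points now have even index. This construction does not involve the $\alpha_i,\beta_i,\gamma_j$.

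Let $\mu_j$ be a small circle around $P_j^-$. Its index $\pm(\deg(P_j^-)+1)$ is even. The closed curve $\gamma_j\cup\sigma_j$ has index $\ind(\gamma_j)$. These curves complete the $\alpha_i,\beta_i$ to a symplectic basis, for which the sum in Theorem~\ref{thm:johnson} equals $Sp+s$. So $Sp$ is independent of the choices.

Indices are integers that vary continuously with the surface, so $Sp$ is locally constant. For the same reason, it does not depend on how the two cylinders are glued. Finally, for $P$ as in the statement, $\delta_P$ changes exactly one $\ind(\gamma_j)$, by $\pm1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:g}}

\begin{proposition}\label{prop:main}
Let $\cC$ be a nonhyperelliptic component of genus $g\geq 1$. Its preimage $\cD$ in $\cH^{sing}$ is connected, and in $G(\cD)$:
\begin{itemize}
\item[(a)] $2e_P=0$ for every singularity $P$;
\item[(b)] $e_P=e_Q$ if $P$ and $Q$ are two odd zeroes or two odd poles;
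\item[(c)] $e_P=e_Q$ if $P$ is an odd zero, $Q$ is an odd pole, and $n_-\geq 3$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $g=1$, and let $d$ be the rotation number of $\cC$. Then $n_+>2d$ by Section~\ref{sec:torus}. Since $\cT_d$ is symmetric, Theorem~\ref{thm:classif} gives $\cD=\cT_d$, and Proposition~\ref{prop:torus} applies.

From now on $g\geq 2$. Let $n_1,\dots,n_k$ be the positive degrees and $n_{k+1},\dots,n_r$ the negative ones.

\smallskip
\emph{Step 1: $\cC$ contains a sum $(T_-\#M)\#T_+$.}
Take framed surfaces
\[
\begin{array}{ll}
T_-\in\cH(n_-,\,n_{k+1},\dots,n_r)&\text{of genus }1,\\[2pt]
M\in\cH(n_+-2,\,-n_--2)&\text{of genus }g-2,\\[2pt]
T_+\in\cH(n_1,\dots,n_k,\,-n_+)&\text{of genus }1.
\end{array}
\]
Choose $T_-$ in the component $\cT_1$ of its stratum, and $M$ arbitrarily. Choose $T_+$ in the component $\cT_d$ of its stratum, as in Lemma~\ref{lem:asym}. Here $d=1$, except that we also allow $d=2$ when $\cH$ is of even type and $n_+>4$. In both cases $n_+>2d$. Glue the pole of $M$ to the zero of $T_-$, and then the pole of $T_+$ to the zero of $M$. We obtain surfaces $S_t\in\cH$, where $t$ is the parameter of the second gluing.

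The component of the $S_t$ is not hyperelliptic. To see this, rescale $S_t$ so that $T_+$ keeps its size. Let $U_L\subset T_+$ be the set of points at flat distance less than $L$ from the zeroes; it is connected for large $L$. All the zeroes of $S_t$ come from $T_+$, so for small $t$ the set $U_L$ is also the $L$-neighborhood of the zeroes in $S_t$. A hyperelliptic involution of $S_t$ is an isometry, so it would preserve $U_L$. Its restriction to $U_L$ is determined by the image of one separatrix, for which there are finitely many possibilities. One possibility would occur for arbitrarily large $L$, and the corresponding restrictions would define an involution of $T_+$ with $\iota^*\omega=-\omega$. This contradicts the choice of $T_+$.

If $\cH$ has only one nonhyperelliptic component, it follows that $S_t\in\cC$. Otherwise, by Theorem~\ref{thm:classif}, both values of $d$ are allowed and it remains to match the spin parity. Compute it with curves lying in the three pieces; if the poles are simple, the two cylinders are glued within $T_-$. The contribution of $T_+$ is $(\ind(\alpha)+1)(\ind(\beta)+1)$. It is odd exactly when both indices are even, that is, when $d$ is even. So one of the two values of $d$ gives $S_t\in\cC$.

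\smallskip
\emph{Step 2: connectedness, (a) and (b).}
The components of $T_-$ and $T_+$ are symmetric. By Lemma~\ref{lem:sum}(2), so is the component of $\cH^{sing}$ containing $S_t$, which is therefore all of $\cD$.

By Lemma~\ref{lem:sum}(1), the relations of Proposition~\ref{prop:torus} for $T_+$ give (a) and (b) for the zeroes. If $n_-\geq 3$, those for $T_-$ give (a) and (b) for the poles. If $n_-=2$, each pole $Q$ has degree $-1$ or $-2$, so $e_Q=0$.

\smallskip
\emph{Step 3: proof of (c).}
By (a) and \eqref{eq:basic}, the generators attached to even singularities vanish. If $n_+$ is odd, then the number of odd zeroes and the number of odd poles are both odd. By (a) and (b), the second relation of \eqref{eq:basic} then reads $e_P+e_Q=0$, as required.

Let $n_+$ be even. Then $n_--2$ is even and $2\leq n_--2\leq n_+$. So we can write $n_--2=a+b$ with $a$ and $b$ odd and
\[
1\leq a\leq\deg(P),\qquad 1\leq b\leq n_+-\deg(P).
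\]
Take a sphere in $\cH(a,b,n_{k+1},\dots,n_r)$. At its first zero, glue a surface of $\cH(\deg(P),-a-2)$, whose zero we name $P$. At its second zero, glue a surface with a single pole of degree $-b-2$, whose zeroes have the remaining positive degrees of $\cH$. These surfaces exist by Theorem~\ref{thm:classif}. The result lies in a component $\cD'$ of $\cH^{sing}$. Proposition~\ref{prop:sphere} and Lemma~\ref{lem:sum}(1) give
\begin{equation}\label{eq:link}
\deg(Q)\,e_P+a\,e_Q=0\quad\text{in }G(\cD').
\end{equation}

Suppose that $\cD'$ lies above a hyperelliptic component. By Theorem~\ref{thm:classif} there are then exactly two zeroes $P$ and $P'$. The involution exchanges them, since $\omega$ has even degree at its fixed points. Consider the flat angle from the image of the marked separatrix at $P$ to the marked separatrix at $P'$. It is an odd multiple of $\pi$, well defined modulo $4\pi$ because $\deg(P')+1$ is even. It varies continuously, so it is constant on framed components. But $\deg(Q)\delta_P+a\delta_Q$ changes it by an odd multiple of $2\pi$, contradicting \eqref{eq:link}.

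Since $\cH$ has an odd zero, $\cC$ is its only nonhyperelliptic component. Hence $\cD'=\cD$, and (c) follows from \eqref{eq:link} and (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
By Proposition~\ref{prop:main}, the number of components of $\cH^{hor}_\cC$ is $|G(\cD)|$. By (a) and \eqref{eq:basic}, we have $e_P=0$ for every even singularity $P$.

If the poles are a pair of simple poles, then $G(\cD)$ is generated by the common value of the $e_P$ over the odd zeroes. It has order at most two, and it is trivial if there is no odd zero.

Otherwise, an odd pole can only exist when $n_-\geq 3$. So $G(\cD)$ is generated by the common value of the $e_P$ over all odd singularities. It has order at most two. It is trivial if there is no odd singularity, or if one of them is a simple pole.

The remaining cases are the two listed in the theorem. In these cases $Sp$ takes both values on $\cH^{hor}_\cC$, by Lemma~\ref{lem:Sp}. So there are exactly two components, and $Sp$ distinguishes them.
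\end{proof}

\section{Zero genus}\label{sec:zero}

Let $\cH$ have genus zero and no simple pole. For $i<j$, choose an admissible arc $\gamma_{ij}$ from $P_i$ to $P_j$. Following \cite{Bo20}, set
\[
\Phi=\bigl(\ind(\gamma_{ij})\bigr)_{i<j}\in\prod_{i<j}\Z/N_{ij}\Z .
\]

\begin{lemma}
The element $\Phi$ does not depend on the arcs, and it is constant on each component of $\cH^{hor}$.
\end{lemma}

\begin{proof}
Put $P_i$ at $0$ and $P_j$ at $\infty$. By the definition of $N_{ij}$, we have $\omega=h^{N_{ij}}dz/z$ for a rational function $h$. Along $\gamma=\gamma_{ij}$,
\[
\arg\omega(\gamma')=N_{ij}\arg h(\gamma)+\arg(\gamma'/\gamma).
\]
For any smooth simple arc from $0$ to $\infty$, the change of the last term lies in $2\pi\Z$. It is zero, because the arc is isotopic to a half-line. The change of $\arg h$ is determined modulo $2\pi$ by the two end rays. So the frame determines $\ind(\gamma)$ modulo $N_{ij}$. This class is locally constant, by continuity of the index.
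\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
By Proposition~\ref{prop:sphere}, the number of components is the order of $G=G(\cH^{sing})$, and all the $\tau_{ij}$ vanish in $G$. If $n_i=-1$, then $e_i=0$ and $e_j=-\tau_{ij}=0$ for all $j\neq i$, so $G$ is trivial.

Assume that there is no simple pole. Fix a prime $\ell$ and work in the $\ell$-primary quotient $G_\ell$ of $G$. Let $J_\ell=\{i:\ell\mid n_i+1\}$. By \eqref{eq:basic}, we have $e_i=0$ for $i\notin J_\ell$, and $\tau_{ij}=-n_in_j(e_i+e_j)$. For distinct $i,j\in J_\ell$ the integer $n_in_j$ is prime to $\ell$, so $e_i=-e_j$.
\begin{itemize}
\item If $|J_\ell|\leq 1$, then $G_\ell=0$, because $\sum_ie_i=0$.
\item If $J_\ell=\{i,j\}$, then $G_\ell$ is generated by $e_i=-e_j$. This element is killed by $n_i+1$ and $n_j+1$. It is also killed by $n_k$ for $k\neq i,j$, since $\tau_{ik}=n_ke_i$. So $|G_\ell|$ divides $N_{ij}$.
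\item If $|J_\ell|\geq 3$, then the $e_i$ with $i\in J_\ell$ are all equal and are killed by $2$. So $G_\ell=0$ if $\ell$ is odd, and $|G_\ell|\leq 2$ if $\ell=2$.
\end{itemize}
Hence $|G|\leq N$ if at most two of the $n_i$ are odd, and $|G|\leq 2N$ otherwise.

It remains to see that the invariants take this many values. If $\ell$ divides $N_{ij}$, then $J_\ell=\{i,j\}$. So the $N_{ij}$ are pairwise coprime, and they are all odd when more than two of the $n_i$ are odd. The group $Hor$ acts on the values of $\Phi$ and $Sp$ by translations. The element $\delta_{P_i}$ shifts the $(i,j)$ coordinate of $\Phi$ by $\pm1$, and it shifts $Sp$ by $1$ when $n_i$ is odd. In a product of groups of pairwise coprime orders, a subgroup that maps onto each factor is the whole product. Therefore $\Phi$ takes $N$ values, and $(\Phi,Sp)$ takes $2N$ values when more than two of the $n_i$ are odd. In each case there is exactly one component for each value.
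\end{proof}

\begin{thebibliography}{9}

\bibitem{AA}
P.~Apisa and J.~Aygun, \emph{Components of strata of $k$-differentials and their orbit closures}, preprint (2026), arXiv:2604.26177.

\bibitem{Bo13}
C.~Boissy, \emph{Labeled Rauzy classes and framed translation surfaces}, Ann. Inst. Fourier \textbf{63} (2013); arXiv:1010.5719.

\bibitem{Bo15}
C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. \textbf{90} (2015), 255--286.

\bibitem{Bo20}
C.~Boissy, \emph{Moduli space of meromorphic differentials with marked horizontal separatrices}, Algebr. Geom. Topol. \textbf{20} (2020), 2373--2412; arXiv:1507.00555.

\bibitem{CS}
A.~Calderon and N.~Salter, \emph{Framed mapping class groups and the monodromy of strata of Abelian differentials}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:2002.02472.

\bibitem{CG}
D.~Chen and Q.~Gendron, \emph{Towards a classification of connected components of the strata of $k$-differentials}, Doc. Math. \textbf{27} (2022); arXiv:2101.01650.

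\bibitem{Jo}
D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{RW}
O.~Randal-Williams, \emph{Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces}, J. Topol. \textbf{7} (2014); arXiv:1001.5366.

\end{thebibliography}

\end{document}
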